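\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{lin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Chains of four operators]
  {Lomonosov's theorem fails for four operators:\\
   a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  V.~G.~Troitsky proved that a chain of four non-scalar operators on
  $\ell_1$, each commuting with the next, can start at an operator
  without invariant subspaces and end at an operator of rank one. We
  prove this from scratch. The chain comes from the substitution
  $z\mapsto-z$, which applies in particular to C.~J.~Read's operator,
  the one used by Troitsky. The appeal to Read's theorem is replaced by
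  a much shorter construction, which needs two lemmas and one
  finite-dimensional compactness argument.
\end{abstract}

\maketitle

Scalars may be real or complex. Operators are bounded and linear, an
invariant subspace is understood to be closed, non-zero and proper, and
\emph{non-scalar} means different from every $\lambda I$.

By V.~Lomonosov's theorem~\cite{L}, an operator on an infinite
dimensional complex Banach space has an invariant subspace as soon as
some non-scalar operator commutes both with it and with a non-zero
compact operator. Answering a question of Y.~A.~Abramovich and
C.~D.~Aliprantis, V.~G.~Troitsky~\cite{T} showed that two intermediate
operators are too many: on $\ell_1$ there are an operator $T$ without
invariant subspaces and non-scalar operators $S_1$, $S_2$, $K$ such that
\begin{equation}\label{e:chain}
  TS_1=S_1T,\quad S_1S_2=S_2S_1,\quad S_2K=KS_2,\quad
  \operatorname{rank}K=1.
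\end{equation}
His $T$ is the operator of C.~J.~Read~\cite{R1}. The proof consists of a
parity argument, later applied to weighted shifts by
T.~Szczepanski~\cite{Sz}, and of Read's theorem that $T$ has no invariant
subspaces. Nearly all the difficulty is in the latter; for reworkings of
Read's construction see~\cite{Si,Sl,GR}. Such chains can now be obtained
on Hilbert space as well. Indeed, the recent counterexample~\cite{C} to
the Invariant Subspace Problem (see also~\cite{Tao}) has variants with a
reducible square, due to Sendall and to C.~Badea and R.~O'Loughlin;
see \cite[Theorem~A and Section~1.f]{BO}. That route goes through an
inductive limit of coupled blocks and an iterated approximation of
polynomials on these blocks.

This note gives a proof which uses none of these results.
In Section~\ref{s:chain} we obtain~\eqref{e:chain} for a class of
operators that includes Read's. The idea there is Troitsky's, and we
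only free it from the case-by-case computation. The main simplification
is in Section~\ref{s:operator}, where we construct a member of this
class and prove that it has no invariant subspaces.

Renorming the polynomials goes back to P.~Enflo~\cite{E}, and the plan of
Section~\ref{s:operator} is Read's. Our runs of decreasing length, the
projections $Q_n$, the role of Lemma~\ref{l:far} and the use of
compactness all have counterparts in~\cite{R1}, and small weights occur in
his quasinilpotent example~\cite{R2}. What appears to be new is that
giving each run a weight depending only on its length makes a power of $T$
negligible on $\ker Q_n$ with no further device. Read's second sequence of
parameters $(b_n)$, the two families of intervals attached to it, and his
slowly varying weights all become unnecessary, along with their estimates.

\section{A chain from even and odd polynomials}
\label{s:chain}

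Let $F$ be the space of polynomials in $z$, and let
$(f_i)_{i=0}^\infty$ be polynomials with $\deg f_i=i$. Put
$\norm{\sum x_if_i}=\sum\abs{x_i}$. The completion of $F$ is $\ell_1$,
with unit vector basis $(f_i)$; the \emph{coordinates} $x_i$ of a vector
$x$ always refer to this basis.

\begin{lemma}\label{l:chain}
  Suppose that each $f_i$ is an even or an odd polynomial, and that
  multiplication by $z$ extends to an operator $T$ on $\ell_1$. Then
  \eqref{e:chain} holds for some non-scalar $S_1$, $S_2$, $K$.
\end{lemma}

\begin{proof}
  The substitution $p(z)\mapsto p(-z)$ sends $f_i$ to $(-1)^if_i$, so it
  extends to a non-scalar diagonal isometry $S_2$. It commutes with
  $S_1=T^2$, which is multiplication by $z^2$ and is non-scalar. Being
  diagonal, it also commutes with the rank-one operator $Kx=x_0f_0$.
\end{proof}

Read's operator is of this kind. If we write $z^i$ for $T^if_0$, then by
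its definition (see~\cite{R1} or~\cite[Section~1]{T}) each $f_i$ is a
non-zero multiple of
\[
  z^i,\qquad z^i-z^{i-ra_n},\qquad\text{or}\qquad z^i-b_nz^{i-b_n},
\]
where $r$ is a positive integer and $a_1<b_1<a_2<\cdots$ are the
parameters of the construction. These are taken even, as in~\cite{T}, so
all three polynomials are even or odd. This proves Troitsky's statement
about Read's operator, which will play no further part.

\section{An operator without invariant subspaces}
\label{s:operator}

We start by dividing the integers $i\ge2$ into \emph{stages}. Let $d_1=2$.
Stage $n$ is the interval $[d_n,d_{n+1})$ obtained by laying down, for
$k=n,n-1,\dots,1$ in this order, a \emph{gap} of $d_n$ integers followed
by a \emph{run} of $d_k$ integers. This run and its elements are said to
have \emph{level} $k$. Thus stage $n$ looks as follows:
\[
  \underbrace{\text{gap}}_{d_n}\
  \underbrace{\text{level }n}_{d_n}\
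  \underbrace{\text{gap}}_{d_n}\
  \underbrace{\text{level }n-1}_{d_{n-1}}\ \cdots\
  \underbrace{\text{gap}}_{d_n}\
  \underbrace{\text{level }1}_{d_1}.
\]
All the lengths are even, so every run starts at an even integer.

Let $\varepsilon_1=\frac12$ and $0<\varepsilon_{n+1}\le\varepsilon_n/2$;
the sequence will be specified after Lemma~\ref{l:far}. Put
\[
  C_n=1+\varepsilon_n^{-d_n},\qquad \eta_n=\varepsilon_n/C_n,
\]
so that $C_n$ increases and $\eta_n$ decreases. Define monomials $e_i$ by
$e_0=1$, $e_1=z$ and, for $i$ in stage $n$,
\[
  ze_{i-1}=w_ie_i,\qquad
  w_i=\begin{cases}
    \varepsilon_k&\text{if $i-1$ and $i$ lie in one run of level $k$;}\\
    \eta_n&\text{otherwise.}
  \end{cases}
\]
For a run of level $k$ starting at $a$, put
\begin{equation}\label{e:f}
  f_{a+j}=e_{a+j}-\varepsilon_k^{-j-1}z^j\qquad(0\le j<d_k),
\end{equation}
and put $f_i=e_i$ outside the runs. Then $\deg f_i=i$, and each $f_i$ is
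even or odd because $a$ is even. We norm $F$ as in
Section~\ref{s:chain} and let $T$ be multiplication by $z$. The purpose
of~\eqref{e:f} is to place the monomial
$\varepsilon_ke_a=1+\varepsilon_kf_a$ close to $1$.

Clearly $\norm{e_i}\ge1$, with equality outside the runs. Moreover,
\begin{equation}\label{e:norms}
  \norm{z^{d_n}}\le\eta_n,\qquad\text{and}\qquad
  \norm{e_i}\le C_k\ \text{ if $i$ has level $k$.}
\end{equation}
Indeed, for $i$ in stage $n$ we have
$\norm{z^i}=w_2\cdots w_i\norm{e_i}\le\eta_n\norm{e_i}$, and $i=d_n$ gives
the first bound. Suppose that $\norm{z^j}\le1$ for $j<d_n$, as is the case
when $n=1$. Then \eqref{e:f} gives the second bound for all $k\le n$.
Hence $\norm{z^i}\le\eta_nC_n\le1$ throughout stage $n$, and the
induction continues.

Let $F_n$ be the space of polynomials of degree less than $d_{n+1}$.
Define a projection $Q_n$ of $\ell_1$ onto $F_n$ by
\[
  Q_nf_i=\begin{cases}
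    f_i&\text{if $i<d_{n+1}$;}\\
    f_i-e_i&\text{if $i\ge d_{n+1}$ lies in a run of level at most $n$;}\\
    0&\text{otherwise.}
  \end{cases}
\]
In the middle case $f_i-e_i$ has degree less than $d_n$ and norm
$\norm{e_i}-1\le C_n$. So $\norm{Q_n}\le C_n$, and $Q_n$ does not change
the coordinates in stage~$n$.

\begin{lemma}\label{l:tail}
  $T$ extends to a contraction on $\ell_1$, and
  $\norm{T^{d_n}(I-Q_n)}\le\varepsilon_{n+1}$ for every $n$.
\end{lemma}

\begin{proof}
  On $\ell_1$ it suffices to check both bounds on the vectors $f_i$. We
  have $Tf_0=f_1$ and $Tf_1=\eta_1f_2$. If $i$ lies in a gap of stage $m$,
  then $\norm{Tf_i}=\eta_m\norm{e_{i+1}}\le\varepsilon_m$. If $i$ has level
  $k$, then $Tf_i=\varepsilon_kf_{i+1}$, unless $i$ ends its run. In that
  case $i+1$ lies in a gap of stage at least $k$, and by~\eqref{e:norms}
  \[
    \norm{Tf_i}=\norm{w_{i+1}f_{i+1}-\varepsilon_k^{-d_k}z^{d_k}}
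    \le\eta_k+\varepsilon_k^{-d_k}\eta_k=\varepsilon_k.
  \]
  Thus $\norm{T}\le1$.

  For the second bound only $i\ge d_{n+1}$ matters. If $i$ lies in a gap
  or has level greater than $n$, then $(I-Q_n)f_i=f_i$, and we have just
  seen that $\norm{Tf_i}\le\varepsilon_{n+1}$. Otherwise
  $(I-Q_n)f_i=e_i$, and the next gap begins at $i+s$ with
  $1\le s\le d_n$. Then
  $\norm{T^{d_n}e_i}\le\norm{T^se_i}=w_{i+1}\cdots w_{i+s}
  \le\eta_{n+1}\le\varepsilon_{n+1}$.
\end{proof}

For $k\le n$, let $a(n,k)$ be the start of the run of level $k$ in stage
$n$, and let
\[
  Z_{n,k}=\lin\{e_i : a(n,k)-d_n\le i<d_{n+1}\}.
\]
The indices involved belong to stage $n$, and each lies in a gap or has
level at most $k$.

\begin{lemma}\label{l:far}
  For every non-zero $x\in\ell_1$ and every $k\ge1$ there is $n\ge k$
  such that $\dist(Q_nx,Z_{n,k})\ge\eta_n$.
\end{lemma}

\begin{proof}
  Suppose that for each $n\ge k$ there is
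  $v_n=\sum_ic_{n,i}e_i\in Z_{n,k}$ with $\norm{Q_nx-v_n}<\eta_n$. In
  stage $n$ the coordinates of $Q_nx$ are the $x_i$, and by~\eqref{e:f}
  those of $v_n$ are the $c_{n,i}$. Therefore
  \begin{equation}\label{e:close}
    \sum_{d_n\le i<d_{n+1}}\abs{x_i-c_{n,i}}<\eta_n.
  \end{equation}
  Together with~\eqref{e:norms}, this gives
  $\norm{v_n}\le C_k\bigl(\eta_n+\sum_{i\ge d_n}\abs{x_i}\bigr)\to0$.
  Hence $Q_nx\to0$.

  Next, $c_{n,i}=0$ when $i$ has level greater than $k$. By~\eqref{e:close},
  such indices contribute at most
  $\sum_nC_n\eta_n=\sum_n\varepsilon_n\le1$ to the series
  $\sum_i\abs{x_i}\norm{e_i}$. The other indices contribute at most
  $C_k\norm{x}$, so the series converges. For $i\ge d_{n+1}$ the vector
  $(I-Q_n)f_i$ is $e_i$ or $f_i$, whence
  \[
    \norm{x-Q_nx}\le\sum_{i\ge d_{n+1}}\abs{x_i}\norm{e_i}\to0.
  \]
  Thus $x=0$, a contradiction.
\end{proof}

We now choose $\varepsilon_{n+1}$, given
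$\varepsilon_1,\dots,\varepsilon_n$. These numbers already determine $e_i$
and $f_i$ for $i<d_{n+1}$. Hence they determine the norm on $F_n$ and the
compact sets
\[
  Y_{n,k}=\{y\in F_n : \norm{y}\le C_n,\ \dist(y,Z_{n,k})\ge\eta_n\}
  \qquad(k\le n).
\]
Let $y\in Y_{n,k}$ and $a=a(n,k)$. Since $y\notin Z_{n,k}$, we have
$z^{d_n}y=z^su$ with $s<a$ and $u(0)\ne0$. The polynomial $u$ is
invertible modulo $z^{d_{n+1}}$, so some polynomial multiple of $z^{d_n}y$
is congruent to the monomial $\varepsilon_ke_a=1+\varepsilon_kf_a$. In
particular, there are polynomials $p$, $q$, $r$ with
\begin{equation}\label{e:divide}
  pz^{d_n}y=qz^{d_{n+1}}+r,\qquad r\in F_n,\qquad
  \norm{r-1}<2\varepsilon_k.
\end{equation}
For fixed $p$, the quotient $q$ and the remainder $r$ depend linearly on
$y\in F_n$. So the same $p$ works in a neighborhood of $y$, with $q$
bounded there. Write $\abs{p}$ for the sum of the moduli of the
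coefficients of $p$ in the basis $(z^i)$. By compactness there is
$L_n\ge2$ such that, for all $k\le n$ and $y\in Y_{n,k}$, we can
satisfy~\eqref{e:divide} with $\abs{p}+\abs{q}\le L_n$. Set
\[
  \varepsilon_{n+1}=\varepsilon_n/L_n.
\]
This completes the definition of $T$.

Let $\norm{x}=1$ and $k\ge1$. By Lemma~\ref{l:far}, there is $n\ge k$ with
$y=Q_nx\in Y_{n,k}$. For $p$, $q$, $r$ as above,
\[
  p(T)T^{d_n}x-1=p(T)T^{d_n}(I-Q_n)x+q(T)z^{d_{n+1}}+(r-1).
\]
Since $T$ is a contraction, Lemma~\ref{l:tail} and~\eqref{e:norms} give
\[
  \norm{p(T)T^{d_n}x-1}
  \le\bigl(\abs{p}+\abs{q}\bigr)\varepsilon_{n+1}+2\varepsilon_k
  \le3\varepsilon_k.
\]
As $k$ is arbitrary, a closed subspace that contains $x$ and is mapped
into itself by $T$ contains $1$. It then contains all polynomials, and so
equals $\ell_1$. In view of Lemma~\ref{l:chain}, we arrive at Troitsky's
theorem.

\begin{theorem}
  There are an operator $T$ on $\ell_1$ without invariant subspaces and
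  non-scalar operators $S_1$, $S_2$, $K$, with $K$ of rank one, such that
  each of $T$, $S_1$, $S_2$, $K$ commutes with the next.
\end{theorem}

\end{document}
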